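\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bc}{\mathbf{c}}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}{Corollary}
\newtheorem{mq}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Genus one Lefschetz pencils are holomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth Lefschetz pencil of genus one is isomorphic to a holomorphic pencil, answering a question of Hamada and Hayano from \cite{HH}. More precisely, we show that the boundary multitwist of the $k$-holed torus has exactly one Hurwitz class of non-trivial positive factorisations if $k\leq 7$, five if $k=8$, nine if $k=9$, and none otherwise, and that homology tells these classes apart. The main step holds in every positive genus: a system of disjoint $(-1)$-sections of a relatively minimal Lefschetz fibration is determined up to isotopy by its homology classes, and is isotopic to a holomorphic system whenever the fibration is holomorphic.
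\end{abstract}

\maketitle

\section{Introduction}
Let $\Sigma_g^k$ be a compact oriented surface of genus $g$ with $k\geq 1$ boundary components $\delta_1,\dots,\delta_k$, and write $t_c\in\Mod(\Sigma_g^k)$ for the right-handed Dehn twist about a simple closed curve $c$. A \emph{positive factorisation of the boundary multitwist} is a tuple $\bc=(c_1,\dots,c_m)$ of isotopy classes of homotopically non-trivial simple closed curves such that
\begin{align}\label{Relation}
t_{c_1}\cdots t_{c_m}=t_{\delta_1}\cdots t_{\delta_k}.
\end{align}
Two such tuples are \emph{Hurwitz equivalent} if they are connected by the moves
\begin{align}\label{HurwitzMove}
(\dots,c_i,c_{i+1},\dots)\longmapsto(\dots,t_{c_i}(c_{i+1}),c_i,\dots)
\end{align}
and their inverses. One can also apply a single mapping class to all of the $c_i$. We call this \emph{global conjugation}, and do not count it as a Hurwitz equivalence.

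These factorisations are the monodromies of Lefschetz pencils of genus $g$ with $k$ base points on closed four-manifolds. Blowing up the base points turns such a pencil into a Lefschetz fibration over $S^2$, its \emph{associated fibration}, together with $k$ disjoint sections of self-intersection $-1$. By the theorems of Donaldson (\cite{Donaldson}) and Gompf (\cite[Section 10.2]{GS}), pencils give a combinatorial description of symplectic four-manifolds, and a basic problem is to determine when they come from complex geometry.\\

For \emph{fibrations} of genus one, this was settled by Moishezon and Livn\'e in \cite{Moishezon}: a relatively minimal genus one Lefschetz fibration over $S^2$ with at least one singular fibre is holomorphic. Their argument is a computation in $\mathrm{SL}_2(\Z)$, which does not see how several sections wind around each other, and so it does not classify \emph{pencils}. The corresponding factorisations \eqref{Relation} with $g=1$ are called \emph{$k$-holed torus relations}. Examples for all $k\leq 9$ were given by Korkmaz and Ozbagci in \cite{KO}, and a second example for $k=8$ by Tanaka in \cite{Tanaka}. They are standard building blocks for pencils of higher genus; see, for instance, \cite{Lee}. In \cite{HH}, Hamada and Hayano classified the holomorphic pencils of genus one up to smooth isomorphism, computed their monodromies, and proved that the relations of Korkmaz--Ozbagci and Tanaka are among them. They expected that there are no others, and asked:

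\begin{mq}[{\cite[Question 1.3]{HH}}]\label{HHQuestion}
Is there a non-holomorphic Lefschetz pencil of genus one?
\end{mq}

In higher genus, non-holomorphic pencils do exist (\cite{HKM}), and a single ruled surface can carry infinitely many pencils (\cite{LS}). Our main result answers Question \ref{HHQuestion} in the negative.

\begin{mthm}\label{PencilTheorem}
Every Lefschetz pencil of genus one is isomorphic to a holomorphic one. If it has $k$ base points, then it is isomorphic to exactly one of the following:
\begin{enumerate}[(i)]
\item a general pencil of cubics on $\P^2$, blown up at $9-k$ of its base points, where $k\leq 9$;
\item a general pencil of curves of bidegree $(2,2)$ on $\P^1\times\P^1$, where $k=8$;
\item the pencil on a ruled surface over an elliptic curve whose factorisation is $(\delta_1,\dots,\delta_k)$.
\end{enumerate}
\end{mthm}

\begin{rmk}
We call the reorderings of $(\delta_1,\dots,\delta_k)$ the \emph{trivial} relations. Theorem \ref{PencilTheorem} says that, apart from these, the relations in \cite[Table 1]{HH} account for all genus one pencils.
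\end{rmk}

Instead of working in $\Mod(\Sigma_1^k)$, we forget the sections, apply the theorem of Moishezon and Livn\'e to the associated fibration, and then recover the sections from their homology classes. This last step works in any positive genus. By an \emph{exceptional system} of a Lefschetz fibration we mean a tuple $(s_1,\dots,s_k)$ of pairwise disjoint smooth sections of self-intersection $-1$. An \emph{isotopy} of exceptional systems is a smooth path of such tuples, the fibration being held fixed.

\begin{mthm}\label{SectionTheorem}
Let $f:X\rightarrow S^2$ be a relatively minimal Lefschetz fibration of genus $g\geq 1$.
\begin{enumerate}[(a)]
\item Two exceptional systems $(s_i)$ and $(s_i')$ are isotopic if and only if $[s_i]=[s_i']$ in $H_2(X;\Z)$ for every $i$.
\item If $X$ is a complex surface and $f$ is holomorphic, then every exceptional system is isotopic to one consisting of holomorphic sections.
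\end{enumerate}
\end{mthm}

\begin{rmk}
The analytic tools in the proof are classical. Following an exceptional sphere along a path of almost complex structures goes back to Gromov and McDuff (\cite{Gromov}, \cite{McDuff90}). The almost complex structures we use are of the fibred type found in \cite[Section 1]{ST}, and pseudoholomorphic curves were applied to Lefschetz fibrations in, for example, \cite{Smith}, \cite{DS} and \cite{Usher}. What we exploit is that, if the fibration is pseudoholomorphic along the whole path, then an exceptional section remains a section and can never degenerate. No genericity is required, so the path may end at a prescribed integrable structure.
\end{rmk}

Keeping track of a reference fibre, we obtain a classification which does not allow global conjugation, and so is finer than Theorem \ref{PencilTheorem}. For a relation $\bc$, let $\Lambda(\bc)\subseteq H_1(\Sigma_1^k;\Z)$ be the subgroup generated by the classes of the curves $c_i$.

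\begin{mthm}\label{HurwitzTheorem}
Two non-trivial $k$-holed torus relations $\bc$ and $\bc'$ are Hurwitz equivalent if and only if $\Lambda(\bc)=\Lambda(\bc')$. The number of Hurwitz classes of non-trivial relations is
\begin{align*}
N_k=\begin{cases}
1 & \text{if } 1\leq k\leq 7,\\
5 & \text{if } k=8,\\
9 & \text{if } k=9,\\
0 & \text{if } k\geq 10.
\end{cases}
\end{align*}
Global conjugation permutes the nine classes for $k=9$ transitively, and has orbits of sizes one and four for $k=8$.
\end{mthm}

In particular, for $k\leq 7$ every global conjugation of a $k$-holed torus relation can be achieved by Hurwitz moves. Theorem \ref{SectionTheorem} also has consequences in higher genus.

\begin{mcor}\label{HigherGenusCor}
Let $f:X\rightarrow S^2$ be a relatively minimal Lefschetz fibration of genus $g\geq 1$.
\begin{enumerate}[(a)]
\item If $f$ is isomorphic to a holomorphic fibration, then every pencil whose associated fibration is $f$ is isomorphic to a holomorphic pencil. This applies, in particular, if $g=2$, all fibres are irreducible, and the monodromy permutes the six Weierstrass points transitively.
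\item If $X$ is not diffeomorphic to $\P^2$, to an $S^2$-bundle over a surface, or to a blow-up of one of these, then there is a (possibly empty) exceptional system such that every exceptional system is isotopic, after reordering, to a subsystem of it.
\end{enumerate}
\end{mcor}

\begin{rmk}
Hamada showed in \cite{Hamada} that the Matsumoto--Cadavid--Korkmaz fibrations, whose total spaces are blow-ups of ruled surfaces, have inequivalent maximal exceptional systems. By Corollary \ref{HigherGenusCor}(b), this can only happen on rational and ruled surfaces.
\end{rmk}

\subsection{Structure of paper}
Section \ref{JSection} constructs the path of almost complex structures that we need. In Section \ref{SectionsSection} we follow exceptional systems along this path, which proves Theorem \ref{SectionTheorem} and Corollary \ref{HigherGenusCor}. Section \ref{TorusSection} specialises to genus one and contains the proofs of Theorems \ref{HurwitzTheorem} and \ref{PencilTheorem}. The standard facts about monodromy which we use are collected in Appendix \ref{MonodromyAppendix}.

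\subsection{Conventions}
Manifolds are oriented, and charts and isomorphisms preserve orientations. A Lefschetz fibration $f:X\rightarrow S^2$ has closed total space and connected fibres. Each fibre contains at most one critical point, near which $f(z_1,z_2)=z_1z_2$ in suitable complex charts. It is \emph{relatively minimal} if no fibre contains an embedded sphere of self-intersection $-1$. We write $F\in H_2(X;\Z)$ for the class of a fibre. A pencil has at least one base point, and none of its vanishing cycles is null-homotopic in $\Sigma_g^k$. The latter condition only excludes blow-ups at points outside the base locus. Mapping classes of $\Sigma_g^k$ fix the boundary pointwise.

\section{Fibred almost complex structures}\label{JSection}
Throughout this section, $f:X\rightarrow S^2$ is a Lefschetz fibration which has a section. Let $X^\circ\subseteq X$ be the complement of the critical points, and let $V=\ker df$ be the vertical tangent bundle on $X^\circ$. A smooth section $s$ satisfies $df\circ ds=\id$, so its image lies in $X^\circ$, and $s^*V$ is its normal bundle.

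Let $j$ be a complex structure on $S^2$ and $J_0$ an almost complex structure on $X$, both inducing the given orientations. We call the pair $(j,J_0)$ \emph{adapted} to $f$ if
\begin{align*}
df\circ J_0=j\circ df,
\end{align*}
and if at each critical point the charts in which $f=z_1z_2$ can be chosen to be holomorphic for $J_0$ and $j$. When $f$ is a holomorphic map from a complex surface to $\P^1$, the given complex structures are adapted by the holomorphic Morse lemma.

Adapted pairs exist in general. Fix charts at the critical points and values, and choose $j$ to be standard near the critical values. On $X^\circ$, choose a positive complex structure on $V$ and a complementary subbundle $H$. We arrange that, near the critical points, these are the standard structure and the Hermitian orthogonal complement of $V$. Pulling $j$ back to $H$ then defines $J_0$ on $X^\circ$, and it extends over the critical points as the standard structure.\\

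From now on we fix an adapted pair. Let $\beta:f^*TS^2\rightarrow V$ be a bundle map with compact support in $X^\circ$ which is antilinear, meaning that $\beta\circ j=-J_0\circ\beta$, and set
\begin{align}\label{Path}
J_t:=J_0+t\,\beta\circ df,\qquad t\in[0,1].
\end{align}
Since $df\circ\beta=0$, we have
\begin{align*}
J_t^2=-\id+t\,(J_0\circ\beta+\beta\circ j)\circ df=-\id\qquad\text{and}\qquad df\circ J_t=j\circ df.
\end{align*}
Thus each $(j,J_t)$ is again adapted. Moreover, $J_t$ agrees with $J_0$ on $\ker df$, so every fibre is a smooth or nodal complex curve whose complex structure does not depend on $t$.

\begin{lem}\label{BetaLemma}
Given pairwise disjoint smooth sections $s_1,\dots,s_k$, one can choose $\beta$ so that all of them are $J_1$-holomorphic.
\end{lem}
\begin{proof}
A section $s$ is $J_1$-holomorphic when $J_1\circ ds=ds\circ j$. As $df\circ ds=\id$, this says that the restriction of $\beta$ to the image of $s$ is
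\begin{align*}
\beta_s:=ds\circ j-J_0\circ ds.
\end{align*}
We have $df\circ\beta_s=j-j=0$, so $\beta_s$ takes values in $V$. It is antilinear, because $\beta_s\circ j=-ds-J_0\circ ds\circ j=-J_0\circ\beta_s$. The images of the $s_i$ are disjoint compact submanifolds of $X^\circ$, so the $\beta_{s_i}$ extend to a compactly supported section of the bundle of antilinear maps $f^*TS^2\rightarrow V$.
\end{proof}

\begin{lem}\label{TamingLemma}
For any $\beta$, there is a symplectic form on $X$ which tames $J_t$ for all $t\in[0,1]$.
\end{lem}
\begin{proof}
The class $F$ is non-zero in real homology, since it has intersection number one with a section. Under this hypothesis, Gompf's construction (\cite[proof of Theorem 10.2.18]{GS}) gives a closed two-form $\eta$ which is positive on the fibres of $V$, and which is the standard K\"ahler form in the chosen charts near the critical points. Hence
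\begin{align}\label{EtaPositive}
\eta(v,J_0v)>0\qquad\text{for all non-zero } v\in\ker df.
\end{align}
If $(X,J_0)$ is a projective surface, as it will be in Section \ref{TorusSection}, one can instead take $\eta$ to be any K\"ahler form.

Let $\omega_{S^2}$ be a positive area form, and let $(t,v)$ range over the product of $[0,1]$ with the unit tangent bundle of $X$. The function
\begin{align*}
(f^*\omega_{S^2})(v,J_tv)=\omega_{S^2}\big(df(v),j\,df(v)\big)
\end{align*}
is non-negative, and vanishes only when $v\in\ker df$. There, $\eta(v,J_tv)=\eta(v,J_0v)$ is positive by \eqref{EtaPositive}. By compactness, the closed form $\eta+Rf^*\omega_{S^2}$ tames every $J_t$ once $R$ is large, and it is then non-degenerate.
\end{proof}

\section{Deformation of exceptional sections}\label{SectionsSection}
In this section, $f$ is relatively minimal and has genus $g\geq 1$. We use the following three facts about pseudoholomorphic curves.
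\begin{itemize}
\item \emph{Positivity of intersections} (\cite[Theorem 2.6.3]{MS}). Two distinct embedded connected closed $J$-holomorphic curves in an almost complex four-manifold have non-negative intersection number, and this number is zero only if they are disjoint.
\item \emph{Riemann--Roch} (\cite[Theorem C.1.10]{MS}, cf. \cite{HLS}). A real-linear Cauchy--Riemann operator on a complex line bundle of degree $d$ over $S^2$ is Fredholm of real index $2+2d$, and it is injective if $d<0$.
\item \emph{Gromov compactness} (\cite[Theorem 5.3.1]{MS}). Let $J_n\rightarrow J$ be a smoothly convergent sequence of almost complex structures on a closed manifold, with the $J_n$ and $J$ tamed by one symplectic form. If a class $E$ is represented by a $J_n$-holomorphic sphere for every $n$, then it is represented by a $J$-holomorphic stable map of genus zero.
\end{itemize}

\subsection{A single section}
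\begin{prop}\label{SingleSection}
Let $J_t$ be as in \eqref{Path}, and let $s$ be a $J_1$-holomorphic section whose class $E$ satisfies $E^2=-1$. Then, for every $t\in[0,1]$, there is a unique $J_t$-holomorphic section $s^t$ in the class $E$, and it depends smoothly on $t$.
\end{prop}
\begin{proof}
Two distinct sections have distinct images. Since $E^2<0$, positivity of intersections shows that there is at most one $J_t$-holomorphic section in the class $E$. Let $I\subseteq[0,1]$ be the set of $t$ for which there is one, so that $1\in I$. We show that $I$ is open and closed.\\

For any section $u$, the one-form
\begin{align*}
\bar\partial_t u:=\tfrac12\big(du+J_t\circ du\circ j\big)
\end{align*}
takes values in $u^*V$, because its composition with $df$ is $\tfrac12(\id+j^2)=0$. Fix $p>2$, and consider the equation $\bar\partial_tu=0$ on the Banach manifold of $W^{1,p}$-sections of $X^\circ\rightarrow S^2$. Its linearisation at a solution $u$ in the class $E$ is a real-linear Cauchy--Riemann operator
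\begin{align*}
W^{1,p}(u^*V)\longrightarrow L^p(\Lambda^{0,1}\otimes u^*V).
\end{align*}
The line bundle $u^*V$ has degree $E^2=-1$. The operator is therefore injective and of index zero, so it is an isomorphism. By the implicit function theorem and elliptic regularity, $u$ extends to a smooth family of solutions for nearby values of $t$. Hence $I$ is open, and, by uniqueness, $s^t$ is smooth in $t\in I$.\\

Now let $t$ be a limit point of $I$. By Lemma \ref{TamingLemma} and Gromov compactness, there are non-constant $J_t$-holomorphic maps $v_0,\dots,v_n:S^2\rightarrow X$ whose classes add up to $E$. The maps $f\circ v_a:S^2\rightarrow S^2$ are holomorphic, and their degrees add up to $E\cdot F=1$. So one of them, say $f\circ v_0$, is a biholomorphism, and the others are constant. It follows that
\begin{align*}
u:=v_0\circ(f\circ v_0)^{-1}
\end{align*}
is a $J_t$-holomorphic section, and that $v_1,\dots,v_n$ are non-constant holomorphic maps into fibres. It remains to show that $n=0$.

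Each $v_a$ with $a\geq 1$ lifts to the normalisation of an irreducible component of a fibre, and this normalisation must have genus zero. A smooth fibre has genus $g\geq 1$. A reducible fibre has two smooth components of self-intersection $-1$, and both have positive genus by relative minimality. The normalisation of an irreducible singular fibre has genus $g-1$. So $n=0$ if $g\geq 2$.

If $g=1$, then each $v_a$ with $a\geq 1$ covers an irreducible singular fibre, and therefore
\begin{align*}
[u]=E-mF\qquad\text{for some integer } m\geq n.
\end{align*}
The first Chern class $c_1$ of $(TX,J_t)$ is independent of $t$, and $c_1(F)=0$ because a smooth fibre has trivial tangent and normal bundles. Both $s$ and $u$ are embedded pseudoholomorphic spheres, so the adjunction formula gives $c_1(E)=2+E^2=1$ and
\begin{align*}
1=c_1(E-mF)=2+(E-mF)^2=1-2m.
\end{align*}
Thus $m=0$, and again $n=0$. In both cases $[u]=E$, so $t\in I$.
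\end{proof}

\begin{rmk}
The self-intersection $-1$ is essential to this argument. For a section of self-intersection $-e$, the linearised operator has index $2-2e$, and it is not surjective if $e\geq 2$.
\end{rmk}

\subsection{Systems of sections}
\begin{prop}\label{Systems}
For any adapted pair $(j,J_0)$, every exceptional system is isotopic to one consisting of $J_0$-holomorphic sections.
\end{prop}
\begin{proof}
Let $(s_1,\dots,s_k)$ be an exceptional system, with classes $E_1,\dots,E_k$. Choose $\beta$ as in Lemma \ref{BetaLemma}, and apply Proposition \ref{SingleSection} to each $s_i$, using the same path $J_t$ for all of them. This gives smooth families of $J_t$-holomorphic sections $s_i^t$ with $s_i^1=s_i$. For $i\neq i'$ we have $E_i\cdot E_{i'}=0$ and $E_i^2=-1$, so the classes, and hence the sections $s_i^t$ and $s_{i'}^t$, are distinct. By positivity of intersections they are disjoint for every $t$.
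\end{proof}

\begin{proof}[Proof of Theorem \ref{SectionTheorem}]
Isotopic sections are homologous. Conversely, fix an adapted pair. By Proposition \ref{Systems}, both systems in (a) are isotopic to $J_0$-holomorphic systems. These coincide, since a class of square $-1$ contains at most one $J_0$-holomorphic section. Part (b) is Proposition \ref{Systems} for the given complex structures.
\end{proof}

\begin{proof}[Proof of Corollary \ref{HigherGenusCor}]
For (a), we may assume that $f$ is holomorphic. By Theorem \ref{SectionTheorem}(b), the exceptional system of the pencil is isotopic to a system of disjoint holomorphic $(-1)$-curves, which we contract. The image of each of them is a point at which the images of $f^{-1}(0)$ and $f^{-1}(\infty)$ are smooth and transverse. So $f=[z_1:z_2]$ in suitable holomorphic coordinates there, and we have a holomorphic Lefschetz pencil. It has the same factorisation as the original pencil by \ref{A:Invariance}, and is isomorphic to it by \ref{A:Pencils}. The statement in genus two follows from \cite[Theorem A]{ST}, according to which a genus two Lefschetz fibration with irreducible fibres and transitive monodromy is isomorphic to a holomorphic one.

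For (b), we may assume that $f$ has a section. Fix an adapted pair, and a symplectic form taming $J_0$ as in Lemma \ref{TamingLemma}. Let $\mathcal{S}$ be the set of all $J_0$-holomorphic sections of self-intersection $-1$. These are symplectic exceptional spheres in pairwise distinct homology classes. By a theorem of McDuff (\cite{McDuff92}), in a closed symplectic four-manifold which is not a rational or ruled surface or a blow-up of one, non-homologous symplectic exceptional spheres have intersection number zero. Hence the members of $\mathcal{S}$ are pairwise disjoint, and there are at most $b_2(X)$ of them. By Proposition \ref{Systems}, any ordering of $\mathcal{S}$ has the required property.
\end{proof}

\section{Holed torus relations}\label{TorusSection}
We now take $g=1$. Let $T=\R^2/\Z^2$, fix distinct points $x_1,\dots,x_k\in T$, and let $\Sigma=\Sigma_1^k$ be the complement of small open discs around them. We orient $\delta_i$ as the boundary of the disc around $x_i$. We first show that every non-trivial relation comes from an anticanonical pencil on a del Pezzo surface. Counting connected families of such pencils then gives an upper bound for $N_k$, and the invariant $\Lambda$ gives a matching lower bound.

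\subsection{Reduction to del Pezzo surfaces}
The following elementary lemma disposes of separating curves (cf. \cite{HH}).

\begin{lem}\label{Dichotomy}
A non-trivial $k$-holed torus relation consists of twelve non-separating curves.
\end{lem}
\begin{proof}
Let $\bc$ be any relation, and let $n$ be the number of its non-separating curves. Each separating curve of $\bc$ bounds a unique disc in $T$, and this disc contains at least one of the $x_i$. Let $n_i$ be the number of these discs which contain $x_i$. Capping off every boundary component other than $\delta_i$ and then abelianising gives a homomorphism
\begin{align*}
\Mod(\Sigma)\longrightarrow\Mod(\Sigma_1^1)\longrightarrow\Z
\end{align*}
which sends non-separating twists to $1$ and $t_{\delta_i}$ to $12$ (\cite[Section 5.1]{FM}). Applying it to \eqref{Relation} yields $n+12n_i=12$ for every $i$. So either $n=12$ and there are no separating curves, or $n=0$ and each $x_i$ lies in exactly one of the discs.

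In the second case, suppose that a curve $c$ of $\bc$ encloses two points $x_a$ and $x_b$. After capping off the boundary components other than $\delta_a$ and $\delta_b$, all remaining curves of $\bc$ become null-homotopic, and we get $t_c=t_{\delta_a}t_{\delta_b}$ in $\Mod(\Sigma_1^2)$. This is impossible: the right hand side is central, whereas $c$ has non-zero geometric intersection number with some curve in $\Sigma_1^2$. Hence each curve encloses exactly one point, and $\bc$ is trivial.
\end{proof}

Call a pencil of anticanonical curves on a del Pezzo surface $S$ \emph{good} if it has $K_S^2$ distinct base points, and all of its members are reduced and irreducible, with at worst a node. A good pencil is a holomorphic Lefschetz pencil. For $S=\P^2$ and $S=\P^1\times\P^1$, the members of $|-K_S|$ which we have excluded form a closed subset of codimension at least two. So the good pencils form a non-empty Zariski open subset of the Grassmannian of lines in $|-K_S|$.

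As in Appendix \ref{MonodromyAppendix}, a \emph{marking} of a good pencil with $k$ base points consists of a smooth member $C$, an ordering $p_1,\dots,p_k$ of the base points, and a diffeomorphism $(T,x_1,\dots,x_k)\rightarrow(C,p_1,\dots,p_k)$. A marked good pencil determines a Hurwitz class of relations.

\begin{prop}\label{Reduction}
Every non-trivial $k$-holed torus relation lies in the Hurwitz class of a marked good pencil on a del Pezzo surface $S$ of degree $k$. In particular, $k\leq 9$. Moreover, either $S=\P^1\times\P^1$, or the pencil is obtained from a good pencil on $\P^2$ by blowing up $9-k$ of its base points.
\end{prop}
\begin{proof}
By \ref{A:Realisation}, the relation is a factorisation of a marked Lefschetz fibration $f:X\rightarrow S^2$ with an exceptional system $(s_1,\dots,s_k)$. By Lemma \ref{Dichotomy}, $f$ has twelve singular fibres, all irreducible. The theorem of Moishezon and Livn\'e (\cite[Part II, Theorem 9]{Moishezon}, see also \cite[Theorem 8.1.12]{GS}) states that two relatively minimal genus one Lefschetz fibrations over $S^2$ with the same positive number of critical points are isomorphic. Transporting the sections and the marking along such an isomorphism, we may assume that $f$ is the associated fibration of a good pencil on $\P^2$. By Theorem \ref{SectionTheorem}(b) and \ref{A:Invariance}, we may further assume that the $s_i$ are holomorphic.

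Let $\pi:X\rightarrow S$ be the contraction of $s_1,\dots,s_k$. Since $-K_X=F$, we have
\begin{align*}
\pi^*(-K_S)=F+[s_1]+\dots+[s_k]\qquad\text{and}\qquad K_S^2=k.
\end{align*}
An irreducible curve in $X$ other than the $s_i$ either has positive intersection with $F$, or is a whole fibre and so meets $s_1$. In both cases it has positive intersection with $\pi^*(-K_S)$. By the Nakai--Moishezon criterion, $S$ is a del Pezzo surface of degree $k$. The fibres of $f$ map isomorphically onto the members of a good pencil on $S$, whose base points are the $\pi(s_i)$.

A del Pezzo surface of degree $k$ is either $\P^1\times\P^1$, or the blow-up of $\P^2$ at $9-k$ distinct points (\cite[Chapter 8]{Dolgachev}). Consider the second case. As $F$ is nef and the fibres of $f$ are irreducible, the adjunction formula shows that $X$ contains no smooth rational curve of self-intersection at most $-2$. So the $9-k$ exceptional curves of $S\rightarrow\P^2$ avoid the base points. Their preimages in $X$ have intersection number one with $F$, and complete $(s_1,\dots,s_k)$ to nine disjoint holomorphic sections. Contracting all nine gives the required good pencil on $\P^2$.
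\end{proof}

\subsection{Marked elliptic curves}
We shall reconstruct a marked good pencil from data on its marked member. For $\tau$ in the upper half plane $\HH$, let $T_\tau$ denote $T$ with the complex coordinate $(a,b)\mapsto a+\tau b$. Let $\widetilde{\Conf}_k$ be the universal cover of the space of ordered $k$-tuples of distinct points of $T$, based at $(x_1,\dots,x_k)$, and set
\begin{align*}
\mathcal{B}_k:=\HH\times\widetilde{\Conf}_k.
\end{align*}
A point of $\widetilde{\Conf}_k$ is a configuration $(z_1,\dots,z_k)$ together with a homotopy class of paths to it from $(x_1,\dots,x_k)$. Extending such a path to an ambient isotopy produces a diffeomorphism $(T,x_1,\dots,x_k)\rightarrow(T,z_1,\dots,z_k)$, which is well defined up to isotopy relative to the points. So each point of $\mathcal{B}_k$ gives a marked $k$-pointed elliptic curve.

Every marked curve $\varphi:(T,x_1,\dots,x_k)\rightarrow(C,p_1,\dots,p_k)$ arises in this way, up to isomorphism and isotopy of the marking. Indeed, taking periods with respect to the image of the standard basis of $H_1(T;\Z)$ gives a biholomorphism $\psi:C\rightarrow T_\tau$ such that $\psi\circ\varphi$ acts trivially on $H_1(T;\Z)$. Then $\psi\circ\varphi$ is isotopic to the identity, and the tracks of the $x_i$ under an isotopy give the required path.

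Fix lifts of the $x_i$ to $\R^2$. Lifting paths, we get continuous lifts $\tilde z_i:\mathcal{B}_k\rightarrow\R^2$ of the $z_i$, and we put
\begin{align*}
\sigma:=\tilde z_1+\dots+\tilde z_k:\mathcal{B}_k\longrightarrow\R^2.
\end{align*}
The parameter $\tau$ and the complex coordinates of the $\tilde z_i$ make $\mathcal{B}_k$ into a connected complex manifold. It carries a holomorphic family $\mathcal{E}_k\rightarrow\mathcal{B}_k$ with fibres $T_\tau$. The $z_i$ are holomorphic sections of this family, and so is $\sigma/r+\varepsilon$ for any $r\geq 1$ and any $\varepsilon$ in the $r$-torsion subgroup $T[r]$.

Finally, for $\lambda\in T_\tau$ we write $L_d(\lambda):=\OO_{T_\tau}\big((d-1)[0]+[\lambda]\big)$. By Abel's theorem, every line bundle of degree $d$ has this form for a unique $\lambda$, and a divisor of degree $d$ belongs to $L_d(\lambda)$ exactly when its points add up to $\lambda$.

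\subsection{Plane cubics}
\begin{prop}\label{PlaneCase}
The marked pencils obtained from good pencils on $\P^2$ by blowing up $9-k$ base points give at most nine Hurwitz classes if $k=9$, and at most one if $k\leq 8$.
\end{prop}
\begin{proof}
Let $\mathcal{P}_k$ be the space of tuples consisting of a point of $\mathcal{B}_k$ and points $\lambda,z_{k+1},\dots,z_9\in T_\tau$ such that
\begin{align}\label{CubicCondition}
3\lambda=z_1+\dots+z_9.
\end{align}
Given such a tuple, the line bundle $L=L_3(\lambda)$ embeds $T_\tau$ as a smooth cubic $C\subseteq\P^2$, uniquely up to projective transformations. The sequence
\begin{align*}
0\longrightarrow H^0(\P^2,\OO)\longrightarrow H^0(\P^2,\OO(3))\longrightarrow H^0(C,L^{\otimes 3})\longrightarrow 0
\end{align*}
is exact, and \eqref{CubicCondition} says that the divisor $[z_1]+\dots+[z_9]$ belongs to $L^{\otimes 3}$. So there is a unique pencil of cubics which contains $C$ and cuts out this divisor on $C$. Let $\mathcal{P}_k^\circ\subseteq\mathcal{P}_k$ be the locus where this pencil is good. Blowing up $z_{k+1},\dots,z_9$ associates to each point of $\mathcal{P}_k^\circ$ a marked pencil with base points $z_1,\dots,z_k$. Every marked pencil in the statement arises like this, by taking $L$ to be the restriction of $\OO_{\P^2}(1)$ to the marked member. By \ref{A:Invariance}, the Hurwitz class is locally constant on $\mathcal{P}_k^\circ$, so it suffices to count connected components.

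If $k\leq 8$, then \eqref{CubicCondition} determines $z_9$, while $\lambda,z_{k+1},\dots,z_8$ are arbitrary. Thus $\mathcal{P}_k$ is the $(9-k)$-fold fibre power of $\mathcal{E}_k$ over $\mathcal{B}_k$, which is a connected complex manifold. If $k=9$, then the solutions of \eqref{CubicCondition} are $\lambda=\sigma/3+\varepsilon$ with $\varepsilon\in T[3]$, so $\mathcal{P}_9$ is the disjoint union of nine copies of $\mathcal{B}_9$.

The spaces $H^0(T_\tau,L)$ form a holomorphic vector bundle on $\mathcal{P}_k$. After choosing a local frame for it, our construction becomes a holomorphic map to the Grassmannian of pencils of cubics. Being good is a Zariski open condition which does not depend on the frame, so $\mathcal{P}_k\setminus\mathcal{P}_k^\circ$ is a closed analytic subset. The complement of a closed analytic subset in a connected complex manifold is empty or connected. Hence $\mathcal{P}_k^\circ$ has no more components than $\mathcal{P}_k$.
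\end{proof}

\subsection{Curves of bidegree $(2,2)$}
\begin{prop}\label{QuadricCase}
The marked good pencils on $\P^1\times\P^1$ give at most four Hurwitz classes.
\end{prop}
\begin{proof}
Let $\mathcal{Q}$ be the space of tuples consisting of a point of $\mathcal{B}_8$ and points $\lambda_1\neq\lambda_2$ of $T_\tau$ such that
\begin{align}\label{QuadricCondition}
2(\lambda_1+\lambda_2)=z_1+\dots+z_8.
\end{align}
The line bundles $L_2(\lambda_1)$ and $L_2(\lambda_2)$ define a map $T_\tau\rightarrow\P^1\times\P^1$. A subscheme of length two is contracted by this map exactly when it is a divisor of both bundles. So the condition $\lambda_1\neq\lambda_2$ says precisely that the map is an embedding, and its image $C$ is then a smooth curve of bidegree $(2,2)$. As $H^1(\P^1\times\P^1,\OO)=0$, the restriction map on sections of $\OO(2,2)$ from $\P^1\times\P^1$ to $C$ is surjective, with one-dimensional kernel. By \eqref{QuadricCondition}, there is a unique pencil which contains $C$ and cuts out $[z_1]+\dots+[z_8]$ on it. Every marked good pencil on $\P^1\times\P^1$ arises in this way, by restricting the two rulings to the marked member.

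The solutions of \eqref{QuadricCondition} are $\lambda_2=\sigma/2+\varepsilon-\lambda_1$, where $\varepsilon\in T[2]$ and $\lambda_1$ is arbitrary. So $\mathcal{Q}$ is obtained from four copies of $\mathcal{E}_8$ by removing the hypersurface $\lambda_1=\lambda_2$, and it has four connected components. As in Proposition \ref{PlaneCase}, the locus where the pencil is not good is closed and analytic, and the Hurwitz class is locally constant on its complement.
\end{proof}

\subsection{The span of the vanishing cycles}
Since $[t_c(c')]=[c']\pm(c\cdot c')[c]$, the subgroup $\Lambda(\bc)$ is unchanged by the moves \eqref{HurwitzMove}. Global conjugation by $\phi\in\Mod(\Sigma)$ replaces it with $\phi_*\Lambda(\bc)$. For a positive integer $r$, consider the set
\begin{align*}
\mathcal{X}_r:=\{\chi\in\operatorname{Hom}(H_1(\Sigma;\Z),\Z/r)\ |\ \chi(\delta_i)=1\text{ for all } i\}.
\end{align*}
An element of $\mathcal{X}_r$ is determined by its kernel, because of the normalisation $\chi(\delta_1)=1$.

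\begin{lem}\label{SpanLemma}
Let $\bc$ be a factorisation of a marked good pencil on a del Pezzo surface $S$. Set $r=3$ if $S=\P^2$, $r=2$ if $S=\P^1\times\P^1$, and $r=1$ otherwise. Then $\Lambda(\bc)=\ker\chi$ for some $\chi\in\mathcal{X}_r$.
\end{lem}
\begin{proof}
Let $C'$ be a smooth member of the pencil other than the marked one. By \ref{A:Complement}, the marking induces an isomorphism $H_1(\Sigma;\Z)/\Lambda(\bc)\simeq H_1(S\setminus C';\Z)$. Since $S$ is simply connected, there is an exact sequence
\begin{align*}
H_2(S;\Z)\xrightarrow{\ \cdot\,[C']\ }\Z\longrightarrow H_1(S\setminus C';\Z)\longrightarrow 0,
\end{align*}
in which $1\in\Z$ maps to a positive meridian of $C'$. The image of the first map is $r\Z$. This is clear for $\P^2$ and $\P^1\times\P^1$, and any other $S$ contains an exceptional curve, which has intersection number one with $[C']=-K_S$. Finally, $\delta_i$ bounds a disc in the marked member which meets $C'$ only at the base point $p_i$, transversely and positively. So every $\delta_i$ is a positive meridian.
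\end{proof}

\begin{lem}\label{TransitiveLemma}
If $\mathcal{X}_r$ is non-empty, then it has $r^2$ elements, and $\Mod(\Sigma)$ acts transitively on it.
\end{lem}
\begin{proof}
The quotient of $H_1(\Sigma;\Z)$ by the classes $[\delta_i]$ is $H_1(T;\Z)$, so $\mathcal{X}_r$ is a torsor under $H^1(T;\Z/r)\simeq(\Z/r)^2$. Let $\gamma$ be a non-separating simple closed curve in $T$ which passes through $x_1$ and avoids the other removed discs. Let $\gamma',\gamma''\subseteq\Sigma$ be its push-offs to either side of $\delta_1$, so that $[\gamma']-[\gamma'']=\pm[\delta_1]$. Then $t_{\gamma'}t_{\gamma''}^{-1}$ acts on $H_1(\Sigma;\Z)$ by $c\mapsto c\pm(\gamma\cdot c)[\delta_1]$. It therefore acts on $\mathcal{X}_r$ as translation by the Poincar\'e dual of $\pm\gamma$, and these classes generate $H^1(T;\Z/r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HurwitzTheorem}]
Propositions \ref{Reduction}, \ref{PlaneCase} and \ref{QuadricCase} show that $N_k=0$ for $k\geq 10$, and that
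\begin{align*}
N_k\leq 1\ \text{ for } k\leq 7,\qquad N_8\leq 1+4,\qquad N_9\leq 9.
\end{align*}
For each $k\leq 8$, blowing up $9-k$ base points of a good pencil on $\P^2$ gives a non-trivial relation. The resulting surface is del Pezzo by the proof of Proposition \ref{Reduction}, so this relation has $\Lambda=H_1(\Sigma;\Z)$ by Lemma \ref{SpanLemma}. By Lemmas \ref{SpanLemma} and \ref{TransitiveLemma}, the global conjugates of a relation coming from $\P^1\times\P^1$ realise four distinct subgroups $\Lambda$, all of index two. Likewise, the global conjugates of a relation coming from $\P^2$ realise nine distinct subgroups, all of index three.

So, for each $k$, the Hurwitz invariant $\Lambda$ takes at least as many values as our upper bound for $N_k$. The bounds are therefore equalities, and $\Lambda$ separates the Hurwitz classes. The orbits of global conjugation are those we have just exhibited.
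\end{proof}

\begin{proof}[Proof of Theorem \ref{PencilTheorem}]
Let $\bc$ be a factorisation of a genus one pencil with $k$ base points. Suppose that $\bc$ is non-trivial. By Theorem \ref{HurwitzTheorem} and its proof, Hurwitz moves and a global conjugation take $\bc$ to a factorisation of one of the pencils (i) and (ii). By \ref{A:Pencils}, the two pencils are isomorphic.

If $\bc$ is trivial, then it is Hurwitz equivalent to $(\delta_1,\dots,\delta_k)$, since its curves are disjoint. To realise this holomorphically, choose distinct points $y_1,\dots,y_k\in\P^1$, and blow up $T_\tau\times\P^1$ at the points $(x_i,y_i)$. The projection to $\P^1$ is a holomorphic Lefschetz fibration, the proper transforms of the curves $\{x_i\}\times\P^1$ form an exceptional system, and the vanishing cycle over $y_i$ is $\delta_i$. Contracting this system gives the holomorphic pencil (iii), to which ours is isomorphic by \ref{A:Pencils}.

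For fixed $k$, the total spaces of the listed pencils are pairwise non-diffeomorphic: that of (iii) is not simply connected, and that of (ii) is spin whereas that of (i) is not.
\end{proof}

\appendix
\section{Monodromy factorisations}\label{MonodromyAppendix}
Here we state the correspondence between fibrations and factorisations in the form used above. Details can be found in \cite[Sections 8.1 and 8.2]{GS} and \cite{BH}.

Let $\Sigma_g$ be a closed surface of genus $g\geq 1$ with distinct points $x_1,\dots,x_k$, and view $\Sigma_g^k$ as the complement of small open discs around them. Isotopy classes of simple closed curves in $\Sigma_g^k$ and in $\Sigma_g\setminus\{x_1,\dots,x_k\}$ are the same. Let $f:X\rightarrow S^2$ be a Lefschetz fibration of genus $g$ with an exceptional system $(s_1,\dots,s_k)$. A \emph{marking} consists of a regular value $b$ and a diffeomorphism
\begin{align*}
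\varphi:(\Sigma_g,x_1,\dots,x_k)\longrightarrow\big(f^{-1}(b),s_1(b),\dots,s_k(b)\big).
\end{align*}
A marking of a pencil is a marking of its associated fibration, with the exceptional spheres as the sections.

Choose a distinguished system of vanishing paths from $b$ to the critical values, and a parallel transport which preserves the sections. Pulling back the vanishing cycles by $\varphi$ gives a tuple of curves in $\Sigma_g^k$ satisfying \eqref{Relation}. Changing the system of paths changes this tuple by Hurwitz moves, so a marking determines a Hurwitz class. Precomposing $\varphi$ with a mapping class has the effect of a global conjugation. We use the following facts.

\begingroup
\renewcommand{\theenumi}{(A\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\begin{enumerate}
\item\label{A:Realisation} Every positive factorisation of the boundary multitwist comes from a marked Lefschetz fibration with an exceptional system. A singular fibre is irreducible exactly when its vanishing cycle is non-separating.
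\item\label{A:Invariance} The Hurwitz class is preserved by isomorphisms, and is locally constant in smooth families of marked Lefschetz fibrations with exceptional systems. Indeed, the critical values stay distinct from each other and from $b$, so the vanishing paths, and with them the vanishing cycles, vary by isotopy. In particular, an isotopy of the exceptional system does not change the Hurwitz class, provided that the marking is carried along by isotopy extension.
\item\label{A:Complement} In the total space of a marked pencil, the complement of a smooth member other than the marked one is homotopy equivalent to $\Sigma_g^k$ with a two-cell attached along each vanishing cycle.
\item\label{A:Pencils} Two pencils are isomorphic if their factorisations are related by Hurwitz moves and global conjugations (\cite[Corollary 3.10]{BH}).
\end{enumerate}
\endgroup

\end{document}
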